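\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Inertial (self-)collisions with a single time scale]{Inertial (self-)collisions of viscoelastic solids:\\ a short existence proof with a single time scale}
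\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-interpenetration of matter, minimizing movements, contact forces, non-simple materials}
\subjclass[2020]{35Q74, 49J40, 74B20, 74M15}

\begin{abstract}
We give a short proof of the theorem of \v{C}e\v{s}\'ik, Gravina and Kampschulte that non-linear viscoelastic solids with inertia admit global weak solutions through (self-)collisions, with a measure-valued contact force and an energy inequality. The proof rests on a time stepping scheme that takes its new velocity from De Giorgi's variational interpolant. This scheme satisfies the full energy inequality at every step, without any convexity, so one passage to the limit suffices. The contact force is constructed only once, for the limit. We also obtain a H\"older bound on its distribution in time.
\end{abstract}

\maketitle

\section{Introduction}

When an elastic solid hits a wall, another solid or itself, the forces that keep matter from overlapping are not known in advance. They arise as the reaction to a constraint, and at large deformations this constraint is not convex. Minimization copes well with such constraints, but it does not combine easily with inertia.

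Let $Q\subset\RR^n$ be the reference configuration of one or several solids of density $\rho$, and let $\eta(t)\colon Q\to\Omega$ be their deformation inside a container $\Omega$. Given an elastic energy $E$, a dissipation potential $R$ and a body force $f$, frictionless motion is described by
\begin{equation}\label{eq:strong}
\begin{cases}
\rho\,\partial_{tt}\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)=f+\sigma,\\
\sigma=|\sigma|n_\eta,\quad \supp\sigma\subset C_\eta .
\end{cases}
\end{equation}
Here $\eta(t)$ is injective, $C_\eta$ is the contact set, $n_\eta$ is the interior normal of the deformed solid, and the contact force $\sigma$ takes opposite values at points that touch each other. Our purpose is to give a simpler proof of the following result of \v{C}e\v{s}\'ik, Gravina and Kampschulte \cite[Theorem 2.5]{CGK1}, under their assumptions.

\begin{thm*}[Theorem \ref{thm:main}, abridged]
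For second-gradient materials and admissible initial data of finite energy, \eqref{eq:strong} has a weak solution on every time interval. It satisfies the energy inequality, and $\sigma$ is a measure that does not concentrate in time.
\end{thm*}

The static problem goes back to Ciarlet and Ne\v{c}as \cite{CN} and, for second-gradient materials, to Palmer and Healey \cite{PH}, who obtained the contact force as a measure. Kr\"omer and Roub\'i\v{c}ek \cite{KR} treated the quasistatic problem. The proof in \cite{CGK1} adds inertia through the two time scales of Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS}. It regularizes $E$, $R$ and the initial datum, solves a quasistatic problem by a first limit, and joins such solutions into a time-delayed evolution. A second limit then removes the delay. Contact forces are built at the discrete level and carried through both limits.

The simplest earlier proof we know is in the sequel \cite{CGK2}. It removes the regularization and allows Lipschitz boundaries, which we do not consider. It keeps the two time scales and the intermediate quasistatic theory with its contact forces, and it assumes $R$ to be convex in the velocity. Other variational approaches do not cover the theorem. \v{C}e\v{s}\'ik and Schwarzacher \cite{CS} can take the two scales equal, but they assume a quantitative bound on the non-convexity of $E$ and stop at the first collision. The space-time minimization of Kru\v{z}\'ik, Stefanelli and Voso \cite{KSV} also yields the equation only until contact. Koumatos and Vikelis \cite{KV} obtain a discrete energy balance without convexity by averaging the stress, for measure-valued solutions on the torus.

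Our proof differs from those in \cite{CGK1,CGK2} in two ways. First, the discrete velocity is not the difference quotient of the discrete positions. It comes from a second minimizer, computed with a shorter step. This gives the full energy inequality with one time scale, so that no regularized, quasistatic or time-delayed problem is needed. Second, only a variational inequality is passed to the limit. The contact force is obtained afterwards from the Hahn--Banach theorem, and no compactness theorem for contact forces is needed.

Several ingredients are borrowed. Varying the step of a minimizing movement is De Giorgi's variational interpolation \cite[Section 3.1]{AGS}. Choosing one parameter at which a monotone value function has a controlled derivative is in the spirit of Struwe's monotonicity trick \cite{Struwe}, and for gradient flows the sufficiency of one good step is noted in \cite{Quasi}. What we believe to be new is the use of this step to update the momentum. The incremental functional and the Minty argument come from \cite{BKS}. The geometric facts and the construction of a multiplier by separation come from \cite{CN,PH}. Viewing the obstacle as one more body, and testing with an approximate normal supported in a thin layer, are ideas of \cite{CGK1}. We prove all of these in the form required. Apart from textbook analysis, we quote only a discrete Aubin--Lions lemma.

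\subsection{Structure of the paper}
Section \ref{sec:model} lists the assumptions, states the theorem and explains the scheme. Section \ref{sec:contact} treats the constraint and the contact force. The discrete solutions are constructed in Section \ref{sec:discrete}, and the limit is taken in Section \ref{sec:proof}.

\subsection{Notation}
Unless a domain is shown, function spaces consist of maps $Q\to\RR^n$, and $C^1$ means $C^1(\overline Q;\RR^n)$. Bochner spaces over $(0,T)$ are abbreviated as in $L^2(W^{1,2})$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ stand for the product and norm of $L^2$, and $A\langle\varphi\rangle$ for the value of a linear functional. With $n_Q$ the interior unit normal of $Q$, we set $n_\eta\coloneqq\cof\nabla\eta\,n_Q/|\cof\nabla\eta\,n_Q|$ on $\partial Q$. Constants $C$ may change from line to line and never depend on the time step.

\section{The viscoelastic model and statement of the main result}\label{sec:model}

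\subsection{Viscoelastic solids}
Let $Q$ be a finite union of bounded $C^{1,\alpha}$ domains with disjoint closures, and let $\Omega$ be a $C^{1,\alpha}$ domain, bounded or not. Fix $\rho>0$ and $p>n$, so that $W^{2,p}$ embeds compactly into $C^1$. The solid is clamped on a closed, possibly empty set $\Gamma\subset\partial Q$. We write $X\coloneqq\{\varphi\in W^{2,p}:\varphi|_\Gamma=0\}$ and
\[
\E\coloneqq\Big\{\eta\in W^{2,p}:\ \eta(Q)\subset\Omega,\ \ \eta-\eta_0\in X,\ \ \det\nabla\eta>0\text{ on }\overline Q,\ \ |\eta(Q)|=\int_Q\det\nabla\eta\,dx\Big\}.
\]
As in \cite[Remark 2.3]{CGK1}, the initial deformation $\eta_0\in\E$ is required to satisfy
\begin{equation}\label{eq:Gamma}
\eta_0|_\Gamma\text{ is injective},\qquad \eta_0(\Gamma)\cap\partial\Omega=\emptyset .
\end{equation}

The assumptions on $E\colon W^{2,p}\to(-\infty,\infty]$ are those of \cite{CGK1}. Convergence \emph{away from $\Gamma$} means convergence in $W^{2,p}(K)$ for every compact $K\subset\overline Q\setminus\Gamma$, and $C^\infty_\Gamma$ is the set of smooth $\psi\colon\overline Q\to[0,1]$ that vanish on $\Gamma$.
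\begin{enumerate}[label=(E.\arabic*),ref=E.\arabic*]
\item\label{E1} $E\ge E_{\min}>-\infty$, and $E(\eta)$ is finite if $\inf_Q\det\nabla\eta>0$.
\item\label{E2} On each sublevel set of $E$, $\det\nabla\eta$ has a uniform positive lower bound.
\item\label{E3} On each sublevel set of $E$, $\|\nabla^2\eta\|_{L^p}$ is bounded.
\item\label{E4} $E$ is sequentially weakly lower semicontinuous and strongly continuous.
\item\label{E5} Where it is finite, $E$ has a Gateaux derivative $DE(\eta)\in(W^{2,p})^*$, which is bounded on sublevel sets. If $\eta_j\to\eta$ away from $\Gamma$, then $DE(\eta_j)\langle\varphi\rangle\to DE(\eta)\langle\varphi\rangle$ for all $\varphi\in X$.
\item\label{E6} Let $\eta_j\wto\eta$ in $W^{2,p}$ and $a_j(\psi)\coloneqq(DE(\eta_j)-DE(\eta))\langle(\eta_j-\eta)\psi\rangle$. Then $\liminf_j a_j(\psi)\ge0$ for all $\psi\in C^\infty_\Gamma$. If also $\limsup_j a_j(\psi)\le0$ for all these $\psi$, then $\eta_j\to\eta$ away from $\Gamma$.
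\end{enumerate}
The same goes for $R\colon W^{2,p}\times W^{1,2}\to[0,\infty)$.
\begin{enumerate}[label=(R.\arabic*),ref=R.\arabic*]
\item\label{R1} $R(\eta,\cdot)$ is sequentially weakly lower semicontinuous.
\item\label{R2} $R(\eta,\lambda b)=\lambda^2R(\eta,b)$ for $\lambda\in\RR$.
\item\label{R3} For each $\e_0>0$ there is $K_R>0$ with $K_R\|b\|_{W^{1,2}}^2\le\|b\|^2+R(\eta,b)$ whenever $\eta\in\E$ and $\det\nabla\eta>\e_0$.
\item\label{R4} $R(\eta,\cdot)$ has a Gateaux derivative $D_2R(\eta,b)\in(W^{1,2})^*$, which is bounded on bounded sets. If $\eta_j\wto\eta$ in $W^{2,p}$ and $b_j\wto b$ in $W^{1,2}$, then $D_2R(\eta_j,b_j)\langle\varphi\rangle\to D_2R(\eta,b)\langle\varphi\rangle$ for all $\varphi\in W^{1,2}$.
\end{enumerate}

\begin{rmk}
We have made two conventions of \cite{CGK1} explicit. By \eqref{E1} and \eqref{E2}, positivity of $\det\nabla\eta_0$ up to the boundary just says that the initial energy is finite. Moreover, $\Gamma$ is only called measurable there, but the proofs use a smooth function whose zero set is $\Gamma$, so it is closed there too. The set $\E$ does not change when $\Gamma$ is replaced by its closure.
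\end{rmk}

\subsection{Statement of the main result}
For $\eta\in\E$, the \emph{contact set} $C_\eta$ consists of those $x\in\overline Q$ for which $\eta(x)\in\partial\Omega$ or $\eta^{-1}(\eta(x))\neq\{x\}$. The cone of \emph{admissible test functions} is
\[
T_\eta(\E)\coloneqq\Big\{\varphi\in X:\sum_{z\in\eta^{-1}(\eta(x))}\varphi(z)\cdot n_\eta(z)\ge0\text{ for all }x\in C_\eta\Big\}.
\]
If $\eta$ depends on time, we put $C_\eta\coloneqq\{(t,x):x\in C_{\eta(t)}\}$. A \emph{contact force} for $\eta$ is then a finite $\RR^n$-valued measure $\sigma$ on $[0,T]\times\partial Q$ with $\supp\sigma\subset C_\eta$ and $d\sigma=n_\eta\,d|\sigma|$. It satisfies the \emph{action-reaction principle} if
\[
\int\phi(t,\eta(t,x))\cdot d\sigma(t,x)=0\qquad\text{for all }\phi\in C_c([0,T]\times\Omega;\RR^n).
\]
Finally, given an initial velocity $\eta^*$, we define for $\varphi\in\T\coloneqq C([0,T];X)\cap C^1([0,T];L^2)$
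\[
\Lambda(\varphi)\coloneqq\int_0^T\Big(DE(\eta)\langle\varphi\rangle+D_2R(\eta,\partial_t\eta)\langle\varphi\rangle-\rho\langle\partial_t\eta,\partial_t\varphi\rangle-\langle f,\varphi\rangle\Big)dt-\rho\langle\eta^*,\varphi(0)\rangle .
\]

\begin{definition}\label{def:sol}
Let $\eta\in L^\infty((0,T);\E)\cap W^{1,2}((0,T);W^{1,2})$ with $E(\eta)\in L^\infty(0,T)$ and $\eta(0)=\eta_0$. Let $\sigma$ be a contact force for $\eta$ that satisfies the action-reaction principle. We call $\eta$ a \emph{weak solution of \eqref{eq:strong} with contact force $\sigma$} if, for every $\varphi\in\T$ that vanishes near $t=T$,
\begin{enumerate}[label=$(\roman*)$]
\item $\Lambda(\varphi)\ge0$, provided that $\varphi(t)\in T_{\eta(t)}(\E)$ for all $t$;
\item $\Lambda(\varphi)=\int_{[0,T]\times\partial Q}\varphi\cdot d\sigma$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:main}
Assume \eqref{E1}--\eqref{E6} and \eqref{R1}--\eqref{R4}. Let $T>0$, $\eta_0\in\E$ with \eqref{eq:Gamma}, $\eta^*\in L^2$ and $f\in L^2(L^2)$. Then \eqref{eq:strong} has a weak solution $\eta$ with a contact force $\sigma$ such that, for almost every $t\in[0,T]$,
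\begin{equation}\label{eq:EI}
E(\eta(t))+\frac\rho2\|\partial_t\eta(t)\|^2+\int_0^t2R(\eta,\partial_t\eta)\,ds\le E(\eta_0)+\frac\rho2\|\eta^*\|^2+\int_0^t\langle f,\partial_t\eta\rangle\,ds .
\end{equation}
The force has no concentrations in time. More precisely, there is a constant $C$, which may depend on the solution, such that
\begin{equation}\label{eq:holder}
|\sigma|(I\times\partial Q)\le C|I|^{1/5}\qquad\text{for every interval }I\subset[0,T].
\end{equation}
\end{thm}

The rate in \eqref{eq:holder} is a small addition to \cite{CGK1}. To explain the method, consider an implicit Euler step of length $\tau$, carried out by minimization. Comparing the minimizer with the previous position gives an inequality from which two terms are absent: the new kinetic energy and half of the dissipation. Their sum is $\tau\Psi(w)$, where $w$ is the new velocity and $\Psi=R+\frac{\rho}{2\tau}\|\cdot\|^2$. De Giorgi's interpolation recovers exactly such a term. However, the $w$ it provides is the velocity of a minimizer with a shorter step $s<\tau$. We therefore hand this $w$ on to the next step, and we use the Euler--Lagrange inequality of the same minimizer as the discrete balance of momentum. The position still advances by the full step. The energy inequality itself will show that the two velocities agree in the limit.

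\section{Admissible deformations, test functions, and contact forces}\label{sec:contact}

\subsection{Deformations of bounded energy}
We treat the obstacle $O\coloneqq\RR^n\setminus\overline\Omega$ as one more body. Let $\hQ\coloneqq Q\sqcup O$ be the abstract disjoint union, with closure $\overline Q\sqcup\overline O$ and boundary $\partial\hQ=\partial Q\sqcup\partial\Omega$. On $\overline O$ we extend deformations by the identity and test functions by zero. On $\partial\Omega$ we let $n_\eta$ be the interior unit normal of $O$.

Let $\eta\in\eta_0+X$ have positive Jacobian on $\overline Q$. Then $\eta|_Q$ is an open map, so the points with several preimages in $Q$ form an open set. By the area formula, $|\eta(Q)|\le\int_Q\det\nabla\eta\,dx$, with equality if and only if $\eta|_Q$ is injective. Also, the open set $\eta(Q)$ lies in $\Omega$ if and only if it misses $O$. For such $\eta$ we thus have
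\begin{equation}\label{eq:inj}
\eta\in\E\iff\eta\text{ is injective on }\hQ .
\end{equation}

\begin{lem}\label{lem:K}
Let $M>0$ and $\K_M\coloneqq\{\eta\in\E:E(\eta)\le M,\ \|\eta\|\le M\}$.
\begin{enumerate}[label=$(\roman*)$]
\item $\K_M$ is bounded in $W^{2,p}$ and compact in $C^1$. In particular, on $\K_M$ convergence in $L^2$, convergence in $C^1$ and weak convergence in $W^{2,p}$ coincide.
\item $\|D_2R(\eta,b)\|_{(W^{1,2})^*}\le C\|b\|_{W^{1,2}}$ for all $\eta\in\K_M$ and $b\in W^{1,2}$.
\item If $\eta_j\to\eta$ in $\K_M$ and $b_j,b\in W^{1,2}$ satisfy $b_j\to b$ in $L^2$, then $R(\eta,b)\le\liminf_jR(\eta_j,b_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Boundedness follows from \eqref{E3} and $\|\eta\|_{W^{2,p}}\le C(\|\nabla^2\eta\|_{L^p}+\|\eta\|)$. So any sequence in $\K_M$ has a subsequence $\eta_j$ that converges to some $\eta\in\eta_0+X$, weakly in $W^{2,p}$ and strongly in $C^1$. By \eqref{E4} and \eqref{E2}, $E(\eta)\le M$ and $\det\nabla\eta>0$ on $\overline Q$. The set $\eta(Q)$ lies in $\overline\Omega$ and thus misses $O$. Every neighborhood of $\eta(\overline Q)$ eventually contains $\eta_j(Q)$, and $\eta(\partial Q)$ is a null set. Hence $\int_Q\det\nabla\eta\,dx=\lim_j|\eta_j(Q)|\le|\eta(Q)|$, and $\eta\in\K_M$.

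$(ii)$ By \eqref{R2}, $D_2R(\eta,\cdot)$ is $1$-homogeneous. By \eqref{R4}, it is bounded on the unit ball, uniformly for $\eta\in\K_M$.

$(iii)$ We may assume that $R(\eta_j,b_j)$ has a finite limit. Then $b_j\wto b$ in $W^{1,2}$ by \eqref{E2} and \eqref{R3}. Using $R\ge0$, then \eqref{R4} and dominated convergence, we get
\begin{align*}
R(\eta_j,b_j)\ge R(\eta_j,b_j)-R(\eta_j,b_j-b)&=\int_0^1D_2R(\eta_j,b_j-b+\lambda b)\langle b\rangle\,d\lambda\\
&\to\int_0^1D_2R(\eta,\lambda b)\langle b\rangle\,d\lambda=R(\eta,b).\qedhere
\end{align*}
\end{proof}

\subsection{Contact pairs and admissible perturbations}
For $\eta\in\E$ we define the set of \emph{contact pairs}, and the rate at which a field $\varphi$ opens such a pair, by
\begin{align*}
\Sigma_\eta&\coloneqq\{(x,y)\in\partial Q\times\partial\hQ:\ \eta(x)=\eta(y),\ n_\eta(x)=-n_\eta(y)\},\\
G_\eta\varphi(x,y)&\coloneqq\varphi(x)\cdot n_\eta(x)+\varphi(y)\cdot n_\eta(y).
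\end{align*}
The condition on the normals forces $x\ne y$ and, unlike the condition $x\neq y$, it is closed. Call a vector $e$ \emph{inward} at $x$ if either $x\in\hQ$, or $x\in\partial\hQ$ and $e\cdot n_\eta(x)>0$.

\begin{lem}\label{lem:geom}
Let $\eta\in\E$.
\begin{enumerate}[label=$(\roman*)$]
\item Let $x_j\to x$ in $\overline Q\sqcup\overline O$, let $e_j\to e$ with $e$ inward at $x$, and let $\e_j\to0^+$. Then for large $j$ there are $x_j'\in\hQ$ with $\eta(x_j')=\eta(x_j)+\e_je_j$ and $x_j'\to x$.
\item If $x\in\overline Q$ and $y\in\overline Q\sqcup\overline O$ are distinct and $\eta(x)=\eta(y)$, then $(x,y)\in\Sigma_\eta$.
\item If $\varphi\in X$ and $G_\eta\varphi>0$ on $\Sigma_\eta$, then $\eta+\e\varphi\in\E$ for all small $\e>0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Functions in $W^{2,p}$ have $C^1$ extensions to $\RR^n$. So $\eta$ extends to a $C^1$ diffeomorphism of a neighborhood of $x$. With its local inverse, put $x_j'\coloneqq\eta^{-1}(\eta(x_j)+\e_je_j)$. Then $x_j'\to x$, and we are done if $x\in\hQ$. Otherwise, write $\hQ=\{g>0\}$ near $x$, with $g$ of class $C^1$ and $\nabla g(x)\ne0$. The gradient of $g\circ\eta^{-1}$ at $\eta(x)$ equals $c\,n_\eta(x)$ for some $c>0$. Since $g(x_j)\ge0$, we find for large $j$
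\[
g(x_j')=g(x_j)+\e_j\big(c\,n_\eta(x)\cdot e+o(1)\big)>0 .
\]

$(ii)$ If $(x,y)\notin\Sigma_\eta$, some vector $e$ is inward at both points. (If both are boundary points, take $e=n_\eta(x)+n_\eta(y)$.) By $(i)$, for small $\e>0$ the point $\eta(x)+\e e$ has one preimage in $\hQ$ close to $x$ and another close to $y$. This contradicts \eqref{eq:inj}.

$(iii)$ For small $\e$ the Jacobian of $\eta+\e\varphi$ is positive on $\overline Q$. If the claim fails, \eqref{eq:inj} therefore gives $\e_j\to0^+$ and distinct points $x_j\in Q$, $y_j\in\hQ$ with
\[
\eta(y_j)=\eta(x_j)+\e_je_j,\qquad e_j\coloneqq\varphi(x_j)-\varphi(y_j).
\]
These points are bounded, so we may assume $x_j\to x$ and $y_j\to y$. If $x=y$, then $|x_j-y_j|\le C|\eta(x_j)-\eta(y_j)|\le C\e_j|x_j-y_j|$, because $\eta$ is a diffeomorphism near $x$ and $\varphi$ is Lipschitz. This is impossible for large $j$. Hence $x\ne y$, and $(x,y)\in\Sigma_\eta$ by $(ii)$. The limit $e$ of $e_j$ satisfies $e\cdot n_\eta(x)=G_\eta\varphi(x,y)>0$. By $(i)$, $\eta(y_j)=\eta(x_j')$ for points $x_j'\in\hQ$ that tend to $x\neq y$. This again contradicts \eqref{eq:inj}.
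\end{proof}

Three unit vectors cannot be pairwise opposite. So by $(ii)$, each $x\in C_\eta$ has exactly one partner $y$ with $(x,y)\in\Sigma_\eta$, and
\begin{equation}\label{eq:cone}
C_\eta=\{x:(x,y)\in\Sigma_\eta\text{ for some }y\},\qquad T_\eta(\E)=\{\varphi\in X:G_\eta\varphi\ge0\text{ on }\Sigma_\eta\}.
\end{equation}

\subsection{Contact forces for a given evolution}\label{sec:force}
In this subsection, $\eta\in C([0,T];C^1)$ takes values in some $\K_M$. Then $\eta$ and $n_\eta$ are jointly continuous in $(t,x)$, and
\[
\Sigma\coloneqq\{(t,x,y):t\in[0,T],\ (x,y)\in\Sigma_{\eta(t)}\}
\]
is compact. Each continuous field $\varphi$ on $[0,T]\times\partial Q$ defines a function $G\varphi\in C(\Sigma)$ by $G\varphi(t,\cdot)\coloneqq G_{\eta(t)}\varphi(t)$.

\begin{lem}\label{lem:nu}
\begin{enumerate}[label=$(\roman*)$]
\item There is $\nu\in C^\infty([0,T]\times\overline Q;\RR^n)$ that vanishes on $\Gamma$ and satisfies $G\nu>1$ on $\Sigma$.
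\item Let $\zeta_j\colon(0,T]\to\K_M$ converge to $\eta$ in $C^1$, uniformly in $t$. If $\varphi$ is continuous and $G\varphi>c$ on $\Sigma$, then for all large $j$ we have $G_{\zeta_j(t)}\varphi(t)>c$ on $\Sigma_{\zeta_j(t)}$ for every $t$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Extend $n_\eta$ continuously from $[0,T]\times\partial Q$ to $\RR\times\RR^n$. Let $a\coloneqq(\dist(\cdot,\Gamma)-\delta)_+$, or $a\coloneqq1$ if $\Gamma=\emptyset$. By \eqref{eq:Gamma}, no contact pair lies in $\Gamma\times\Gamma$ or in $\Gamma\times\partial\Omega$. As $\Sigma$ is compact and $\Gamma$ is closed, $\min_\Sigma G(a\,n_\eta)>0$ for small $\delta>0$. This strict inequality survives mollification of $a\,n_\eta$ at a small scale, and so does vanishing on $\Gamma$. Let $\nu$ be a large multiple of the mollified field.

$(ii)$ Otherwise, along a subsequence, there are times $t_j$ and pairs $(x_j,y_j)\in\Sigma_{\zeta_j(t_j)}$ at which the inequality fails. Both $\zeta_j$ and $n_{\zeta_j}$ converge uniformly. So a cluster point of $(t_j,x_j,y_j)$ lies in $\Sigma$, and $G\varphi\le c$ there, a contradiction.
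\end{proof}

\begin{prop}\label{prop:force}
Let $L\colon\T\to\RR$ be linear, with $L(\varphi)\ge0$ whenever $G\varphi>0$ on $\Sigma$. Then $L(\varphi)\ge0$ whenever $G\varphi\ge0$ on $\Sigma$. Moreover, there is a contact force $\sigma$ for $\eta$, satisfying the action-reaction principle, such that $L(\varphi)=\int\varphi\cdot d\sigma$ for all $\varphi\in\T$. For every interval $I$,
\begin{equation}\label{eq:mass}
|\sigma|(I\times\partial Q)\le2L(\varphi)\qquad\text{if }G\varphi(t,x,y)\ge\mathbf 1_I(t)\text{ on }\Sigma .
\end{equation}
\end{prop}

\begin{proof}
For the first claim, apply the hypothesis to $\varphi+\e\nu$ and let $\e\to0^+$. Next, define
\[
q(g)\coloneqq\inf\{L(\varphi):\varphi\in\T,\ G\varphi\ge g\},\qquad g\in C(\Sigma).
\]
Since $G\nu>1$, the first claim gives $|q(g)|\le\|g\|_\infty L(\nu)$, and $q$ is sublinear. By the Hahn--Banach theorem there is a linear functional $\mu\le q$ on $C(\Sigma)$. For $g\le0$ we have $\mu(g)\le q(g)\le0$, so $\mu$ is a non-negative finite measure. From $\mu(\pm G\varphi)\le L(\pm\varphi)$ we obtain $L(\varphi)=\int_\Sigma G\varphi\,d\mu$.

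Let $\lambda$ be the sum of the images of $\mu$ under $(t,x,y)\mapsto(t,x)$ and $(t,x,y)\mapsto(t,y)$, restricted to $[0,T]\times\partial Q$. Set $\sigma\coloneqq n_\eta\lambda$. Then $|\sigma|=\lambda$, and $\supp\sigma$ lies in the compact set $C_\eta$ by \eqref{eq:cone}. By construction,
\[
\int\varphi\cdot d\sigma=\int_\Sigma G\varphi\,d\mu\qquad\text{for every continuous }\varphi .
\]
Take $\varphi(t,x)=\phi(t,\eta(t,x))$ with $\phi\in C_c([0,T]\times\Omega;\RR^n)$. Then $G\varphi=0$ on $\Sigma$: if $y\in\partial Q$ the normals are opposite, and if $y\in\partial\Omega$ then $\phi(t,y)=0$. This is the action-reaction principle. Finally, \eqref{eq:mass} follows from $\lambda(I\times\partial Q)\le2\mu(\{t\in I\})$.
\end{proof}

\section{Existence results for the discrete problem}\label{sec:discrete}

The next proposition is the main point of the paper.

\begin{prop}\label{prop:step}
Let $\tau>0$, $\eta_{k-1}\in\E$ and $w_{k-1},f_k\in L^2$. There exist $\eta_k,\tilde\eta_k\in\E$ and $s_k\in(0,\tau)$ such that, with
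\[
v_k\coloneqq\frac{\eta_k-\eta_{k-1}}{\tau},\qquad w_k\coloneqq\frac{\tilde\eta_k-\eta_{k-1}}{s_k},
\]
the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item The energy inequality
\begin{multline}\label{eq:dEI}
E(\eta_k)+\frac\rho2\|w_k\|^2+\frac\rho2\|v_k-w_{k-1}\|^2+\tau R(\eta_{k-1},v_k)+\tau R(\eta_{k-1},w_k)\\
\le E(\eta_{k-1})+\frac\rho2\|w_{k-1}\|^2+\tau\langle f_k,v_k\rangle .
\end{multline}
\item The bound $E(\tilde\eta_k)\le E(\eta_{k-1})+(\tau\|f_k\|+\rho\|w_{k-1}\|)\|w_k\|$.
\item The inequality $F_k\langle\varphi\rangle\ge0$ for all $\varphi\in X$ with $G_{\tilde\eta_k}\varphi>0$ on $\Sigma_{\tilde\eta_k}$, where
\[
F_k\coloneqq\rho\,\frac{w_k-w_{k-1}}{\tau}+DE(\tilde\eta_k)+D_2R(\eta_{k-1},w_k)-f_k .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Psi(b)\coloneqq R(\eta_{k-1},b)+\frac{\rho}{2\tau}\|b\|^2$ and $\ell\coloneqq f_k+\frac\rho\tau w_{k-1}$. For $s\in(0,\tau]$ let
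\[
\J_s(\eta)\coloneqq E(\eta)+\frac1s\Psi(\eta-\eta_{k-1})-\langle\ell,\eta-\eta_{k-1}\rangle,\qquad m(s)\coloneqq\inf_{\E}\J_s .
\]
Because of \eqref{E1} and the $L^2$ term in $\Psi$, a minimizing sequence stays in some $\K_M$. So the infimum is attained, by Lemma \ref{lem:K}$(i)$, \eqref{E4} and \eqref{R1}.

The function $m$ is non-increasing, and $m(s)\le\J_s(\eta_{k-1})=E(\eta_{k-1})$. Hence $m$ is differentiable almost everywhere, with $\int_0^\tau(-m')\,ds\le E(\eta_{k-1})-m(\tau)$. We can thus choose a point of differentiability $s_k\in(0,\tau)$ with
\[
-\tau m'(s_k)\le E(\eta_{k-1})-m(\tau).
\]
Let $\eta_k$ minimize $\J_\tau$ and let $\tilde\eta_k$ minimize $\J_{s_k}$. The function $s\mapsto\J_s(\tilde\eta_k)-m(s)$ is non-negative and vanishes at $s_k$, so its derivative vanishes there. By \eqref{R2}, this says
\[
-m'(s_k)=s_k^{-2}\,\Psi(\tilde\eta_k-\eta_{k-1})=\Psi(w_k).
\]
Therefore $m(\tau)+\tau\Psi(w_k)\le E(\eta_{k-1})$. Written out, this is
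\[
E(\eta_k)+\tau R(\eta_{k-1},v_k)+\frac\rho2\|v_k\|^2-\rho\langle w_{k-1},v_k\rangle-\tau\langle f_k,v_k\rangle+\tau R(\eta_{k-1},w_k)+\frac\rho2\|w_k\|^2\le E(\eta_{k-1}).
\]
Adding $\frac\rho2\|w_{k-1}\|^2$ to both sides gives $(i)$.

From $m(s_k)\le E(\eta_{k-1})$ and $\Psi\ge0$ we get $E(\tilde\eta_k)\le E(\eta_{k-1})+s_k\langle\ell,w_k\rangle$, which implies $(ii)$. For $\varphi$ as in $(iii)$, Lemma \ref{lem:geom}$(iii)$ shows that $\tilde\eta_k+\e\varphi\in\E$ for small $\e>0$. Since $D\Psi$ is $1$-homogeneous, minimality yields
\[
0\le\frac{d}{d\e}\J_{s_k}(\tilde\eta_k+\e\varphi)\Big|_{\e=0}=DE(\tilde\eta_k)\langle\varphi\rangle+D\Psi(w_k)\langle\varphi\rangle-\langle\ell,\varphi\rangle=F_k\langle\varphi\rangle.\qedhere
\]
\end{proof}

Given $N\in\NN$, let $\tau\coloneqq T/N$ and $I_k\coloneqq((k-1)\tau,k\tau]$, and let $f_k$ be the mean of $f$ over $I_k$. Starting from $\eta_0$ and $w_0\coloneqq\eta^*$, we apply Proposition \ref{prop:step} for $k=1,\dots,N$.

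\begin{lem}\label{lem:apriori}
There is $M$, independent of $N$, such that all $\eta_k$ and $\tilde\eta_k$ lie in $\K_M$ and
\begin{equation}\label{eq:apriori}
\max_{1\le k\le N}\big(\|v_k\|+\|w_k\|\big)+\sum_{k=1}^N\|v_k-w_{k-1}\|^2+\tau\sum_{k=1}^N\big(\|v_k\|_{W^{1,2}}^2+\|w_k\|_{W^{1,2}}^2\big)\le M .
\end{equation}
\end{lem}

\begin{proof}
Set
\[
H_k\coloneqq E(\eta_k)-E_{\min}+\frac\rho2\|w_k\|^2+\sum_{j=1}^k\Big(\frac\rho2\|v_j-w_{j-1}\|^2+\tau R(\eta_{j-1},v_j)+\tau R(\eta_{j-1},w_j)\Big)
\]
and $H\coloneqq\max_{0\le k\le N}H_k$. Then $\|v_k\|\le\|v_k-w_{k-1}\|+\|w_{k-1}\|\le C\sqrt H$. Summing \eqref{eq:dEI} gives $H\le H_0+C\sqrt H\,\|f\|_{L^1(L^2)}$, so $H\le C$. This bounds $E(\eta_k)$ and the first two terms of \eqref{eq:apriori}. The last term is then bounded by \eqref{E2} and \eqref{R3}, and $E(\tilde\eta_k)$ by Proposition \ref{prop:step}$(ii)$. Finally, since $s_k<\tau$,
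\begin{equation}\label{eq:incr}
\|\eta_k-\eta_{k-1}\|+\|\tilde\eta_k-\eta_{k-1}\|\le C\tau,
\end{equation}
which bounds $\|\eta_k\|$ and $\|\tilde\eta_k\|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We will use the following form of the Aubin--Lions lemma.

\begin{lem}[{Dreher and J\"ungel \cite[Theorem 1]{DJ}}]\label{lem:AL}
Let $B_0\subset B\subset B_1$ be continuously embedded Banach spaces, the first embedding being compact. Let $\tau=T/N\to0$, and let $u^\tau\colon(0,T]\to B_0$ be constant on each $I_k$ with
\[
\|u^\tau\|_{L^2((0,T);B_0)}+\tau^{-1}\|u^\tau-u^\tau(\cdot-\tau)\|_{L^1((\tau,T);B_1)}\le C .
\]
Then the sequence $u^\tau$ is relatively compact in $L^2((0,T);B)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\overline\eta^\tau$, $\underline\eta^\tau$, $\tilde\eta^\tau$, $v^\tau$, $w^\tau$, $f^\tau$, $F^\tau$ be the step functions whose values on $I_k$ are $\eta_k$, $\eta_{k-1}$, $\tilde\eta_k$, $v_k$, $w_k$, $f_k$, $F_k$, respectively. Put $w^\tau\coloneqq\eta^*$ on $(-\tau,0]$. Then $f^\tau\to f$ in $L^2(L^2)$, and
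\begin{equation}\label{eq:F}
F^\tau=\rho\,\frac{w^\tau-w^\tau(\cdot-\tau)}{\tau}+DE(\tilde\eta^\tau)+D_2R(\underline\eta^\tau,w^\tau)-f^\tau .
\end{equation}
By \eqref{E5} and Lemmas \ref{lem:K}$(ii)$ and \ref{lem:apriori},
\begin{equation}\label{eq:stress}
\|DE(\tilde\eta^\tau)\|_{L^\infty((W^{2,p})^*)}+\|D_2R(\underline\eta^\tau,w^\tau)\|_{L^2((W^{1,2})^*)}\le C .
\end{equation}
We let $\tau\to0$ and pass to subsequences without relabelling.

\medskip\noindent\emph{Step 1: Convergence of the deformations.}
The piecewise affine interpolants $t\mapsto\eta_0+\int_0^tv^\tau\,ds$ of the $\eta_k$ are bounded in $W^{2,p}$ and uniformly Lipschitz in $L^2$. By the Arzel\`a--Ascoli theorem they converge in $C([0,T];L^2)$ to some $\eta$ with $\eta(0)=\eta_0$. By \eqref{eq:apriori},
\[
\partial_t\eta\in L^\infty(L^2)\cap L^2(W^{1,2}),\qquad v^\tau\wto\partial_t\eta\ \text{ in }L^2(W^{1,2}),\qquad w_N\wto w_T\ \text{ in }L^2
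\]
for some $w_T$. By \eqref{eq:incr}, the three step functions $\overline\eta^\tau,\underline\eta^\tau,\tilde\eta^\tau$ also converge to $\eta$ in $L^2$, uniformly in $t$. They take values in the compact set $\K_M$. Hence Lemma \ref{lem:K}$(i)$ shows that $\eta\in C([0,T];C^1)$, that $\eta(t)\in\K_M$ for all $t$, and that
\begin{equation}\label{eq:conv}
\overline\eta^\tau(t),\ \underline\eta^\tau(t),\ \tilde\eta^\tau(t)\to\eta(t)\quad\text{in $C^1$ uniformly in $t$, and weakly in $W^{2,p}$ for each $t>0$.}
\end{equation}
In particular, $\eta$ is weakly continuous, and hence strongly measurable, with values in $W^{2,p}$. Together with \eqref{E5} and \eqref{R4}, this makes all integrands below measurable. From now on, $\Sigma$, $G$ and $\nu$ are those of Subsection \ref{sec:force} for this $\eta$.

\medskip\noindent\emph{Step 2: Convergence of the velocities.}
By Lemma \ref{lem:nu}$(ii)$, for small $\tau$ we have $G_{\tilde\eta^\tau(t)}\nu(t)>1$ on $\Sigma_{\tilde\eta^\tau(t)}$ for all $t$. Given $\varphi\in X$ and $c>2\|\varphi\|_{C(\partial Q)}$, we may therefore apply Proposition \ref{prop:step}$(iii)$ to $c\,\nu(t)\pm\varphi$. This gives
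\begin{equation}\label{eq:dom}
|F^\tau(t)\langle\varphi\rangle|\le2\|\varphi\|_{C(\partial Q)}\,F^\tau(t)\langle\nu(t)\rangle\qquad\text{for all }\varphi\in X\text{ and }t\in(0,T].
\end{equation}
In particular, $F^\tau(t)$ vanishes on $W^{2,p}_0$. So by \eqref{eq:F} and \eqref{eq:stress}, the difference quotient of $w^\tau$ is bounded in $L^2((W_0^{2,p})^*)$. Lemma \ref{lem:AL}, applied with $W^{1,2}\subset L^2\subset(W^{2,p}_0)^*$, shows that $w^\tau$ converges in $L^2(L^2)$. The shifts $w^\tau(\cdot-\tau)$ have the same limit, and $\|v^\tau-w^\tau(\cdot-\tau)\|_{L^2(L^2)}^2\le M\tau$ by \eqref{eq:apriori}. Thus
\begin{equation}\label{eq:vel}
v^\tau,\ w^\tau\to\partial_t\eta\quad\text{in }L^2(L^2),\text{ and in $L^2$ for almost every }t .
\end{equation}

\medskip\noindent\emph{Step 3: The inertial and viscous terms.}
Let $\varphi^\tau\colon(0,T]\to L^2$ be measurable, converge uniformly to some $\varphi\in\T$, and satisfy $\|\varphi^\tau(t+\tau)-\varphi^\tau(t)\|\le C\tau$. Their difference quotients are bounded and converge to $\partial_t\varphi$ as distributions, hence weakly in $L^2(L^2)$. A change of variables and \eqref{eq:vel} now give
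\begin{equation}\label{eq:inertia}
\begin{aligned}
&\int_0^T\Big\langle\frac{w^\tau-w^\tau(\cdot-\tau)}{\tau},\varphi^\tau\Big\rangle dt\\
&\qquad=\frac1\tau\int_{I_N}\langle w_N,\varphi^\tau\rangle\,dt-\frac1\tau\int_{I_1}\langle\eta^*,\varphi^\tau\rangle\,dt-\int_0^{T-\tau}\Big\langle w^\tau,\frac{\varphi^\tau(\cdot+\tau)-\varphi^\tau}{\tau}\Big\rangle dt\\
&\qquad\to\langle w_T,\varphi(T)\rangle-\langle\eta^*,\varphi(0)\rangle-\int_0^T\langle\partial_t\eta,\partial_t\varphi\rangle\,dt .
\end{aligned}
\end{equation}
Taking $\varphi^\tau=\nu$ and using \eqref{eq:F} and \eqref{eq:stress}, we obtain
\begin{equation}\label{eq:Fnu}
\int_0^TF^\tau\langle\nu\rangle\,dt\le C .
\end{equation}

Next, we claim that for every $\varphi\in\T$
\begin{equation}\label{eq:visc}
g^\tau\coloneqq\big(D_2R(\underline\eta^\tau,w^\tau)-D_2R(\eta,\partial_t\eta)\big)\langle\varphi\rangle\to0\quad\text{in }L^1(0,T).
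\end{equation}
This needs an argument, since $D_2R(\eta,\cdot)$ need not be linear. Fix $\lambda>0$ and let $A^\tau\coloneqq\{t:\|w^\tau(t)\|_{W^{1,2}}\le\lambda\}$. For almost every $t$, \eqref{eq:vel} implies $w^\tau(t)\wto\partial_t\eta(t)$ in $W^{1,2}$ along those $\tau$ for which $t\in A^\tau$. Hence $\mathbf 1_{A^\tau}g^\tau\to0$ almost everywhere by \eqref{R4}, and in $L^1(0,T)$ by Lemma \ref{lem:K}$(ii)$ and dominated convergence. The complement of $A^\tau$ has measure at most $M/\lambda^2$, and $g^\tau$ is bounded in $L^2(0,T)$. So $\limsup\|g^\tau\|_{L^1}\le C/\lambda$, and \eqref{eq:visc} follows as $\lambda\to\infty$.

\medskip\noindent\emph{Step 4: The elastic term.}
For $\psi\in C^\infty_\Gamma$, set $u^\tau\coloneqq(\tilde\eta^\tau-\eta)\psi$. By \eqref{eq:conv}, $u^\tau(t)$ is bounded in $X$ and tends to zero in $C^1$, uniformly in $t$. Hence \eqref{eq:dom} and \eqref{eq:Fnu} give $\int_0^TF^\tau\langle u^\tau\rangle\,dt\to0$.

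We now pair each term of \eqref{eq:F} with $u^\tau$ and integrate. By \eqref{eq:incr} and the Lipschitz continuity of $\eta$ in $L^2$, we have $\|u^\tau(t+\tau)-u^\tau(t)\|\le C\tau$. So the inertial term tends to zero, by \eqref{eq:inertia} with $\varphi=0$. The viscous term tends to zero by \eqref{eq:stress}, and so does the term with $f^\tau$. It follows that $\int_0^TDE(\tilde\eta^\tau)\langle u^\tau\rangle\,dt\to0$. Since $u^\tau(t)\wto0$ in $W^{2,p}$ for each $t$, the uniformly bounded functions
\[
a^\tau_\psi(t)\coloneqq\big(DE(\tilde\eta^\tau(t))-DE(\eta(t))\big)\big\langle(\tilde\eta^\tau(t)-\eta(t))\psi\big\rangle
\]
satisfy $\int_0^Ta^\tau_\psi\,dt\to0$. By the first part of \eqref{E6}, their negative parts tend to zero pointwise, and thus in $L^1(0,T)$. Therefore $a^\tau_\psi\to0$ in $L^1(0,T)$.

Choose a countable subset of $C^\infty_\Gamma$ that is dense in it for the $W^{2,p}$ norm. Along a diagonal subsequence, and for $t$ outside one null set, $a^\tau_\psi(t)\to0$ for all $\psi$ in this subset. As $W^{2,p}$ is an algebra, $|a^\tau_\psi-a^\tau_{\psi'}|\le C\|\psi-\psi'\|_{W^{2,p}}$, so the same holds for all $\psi\in C^\infty_\Gamma$. The second part of \eqref{E6} now shows that $\tilde\eta^\tau(t)\to\eta(t)$ away from $\Gamma$ for almost every $t$. By \eqref{E5} and dominated convergence,
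\begin{equation}\label{eq:elastic}
\int_0^TDE(\tilde\eta^\tau)\langle\varphi\rangle\,dt\to\int_0^TDE(\eta)\langle\varphi\rangle\,dt\qquad\text{for all }\varphi\in\T .
\end{equation}

\medskip\noindent\emph{Step 5: The equation.}
Combining \eqref{eq:inertia}, \eqref{eq:visc} and \eqref{eq:elastic}, we have for all $\varphi\in\T$
\[
\int_0^TF^\tau\langle\varphi\rangle\,dt\to L(\varphi)\coloneqq\Lambda(\varphi)+\rho\langle w_T,\varphi(T)\rangle .
\]
If $G\varphi>0$ on $\Sigma$, the integrand on the left is non-negative for small $\tau$, by Lemma \ref{lem:nu}$(ii)$ and Proposition \ref{prop:step}$(iii)$. Thus $L(\varphi)\ge0$, and Proposition \ref{prop:force} applies. It provides the contact force $\sigma$. Since $L=\Lambda$ on test functions that vanish at $T$, the proposition and \eqref{eq:cone} give both conditions of Definition \ref{def:sol}.

\medskip\noindent\emph{Step 6: Absence of concentrations.}
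As $\sigma$ is finite, it suffices to prove \eqref{eq:holder} for intervals $I$ of length $\delta\in(0,1]$. Choose $\theta\in C^1([0,T];[0,1])$ with $\theta=1$ on $I$, $|\supp\theta|\le3\delta$ and $\int_0^T|\theta'|\,dt\le2$. For $r\in(0,1]$, mollify the indicator function of the $2r$-neighborhood of $\partial Q$ at scale $r$. The result $\chi_r$ equals $1$ on $\partial Q$, its support has measure at most $Cr$, and $|\nabla^j\chi_r|\le Cr^{-j}$ for $j=0,1,2$. Hence, uniformly in $t$,
\[
\|\chi_r\nu\|+\|\chi_r\partial_t\nu\|\le Cr^{1/2},\qquad\|\chi_r\nu\|_{W^{1,2}}\le Cr^{-1/2},\qquad\|\chi_r\nu\|_{W^{2,p}}\le Cr^{-2}.
\]
We have $G(\theta\chi_r\nu)=\theta\,G\nu\ge\mathbf 1_I$ on $\Sigma$. Using \eqref{eq:mass} and $\partial_t\eta\in L^\infty(L^2)\cap L^2(W^{1,2})$, we obtain
\[
|\sigma|(I\times\partial Q)\le2L(\theta\chi_r\nu)\le C\big(r^{1/2}+\delta^{1/2}r^{-1/2}+\delta r^{-2}\big).
\]
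Here the first summand bounds the inertial terms and the body force, the second the viscous term, and the third the elastic term. The choice $r=\delta^{2/5}$ gives \eqref{eq:holder}.

\medskip\noindent\emph{Step 7: The energy inequality.}
For $t\in I_k$, sum \eqref{eq:dEI} over the first $k$ steps and drop some non-negative terms to get
\[
E(\overline\eta^\tau(t))+\frac\rho2\|w^\tau(t)\|^2+\int_0^t\big(R(\underline\eta^\tau,v^\tau)+R(\underline\eta^\tau,w^\tau)\big)ds\le E(\eta_0)+\frac\rho2\|\eta^*\|^2+\int_0^{k\tau}\langle f^\tau,v^\tau\rangle\,ds .
\]
By \eqref{eq:vel}, the right-hand side converges to that of \eqref{eq:EI}, and the kinetic energy converges for almost every $t$. The elastic energy is lower semicontinuous by \eqref{E4} and \eqref{eq:conv}. By \eqref{eq:vel}, Lemma \ref{lem:K}$(iii)$ and Fatou's lemma, each of the two dissipation integrals has lower limit at least $\int_0^tR(\eta,\partial_t\eta)\,ds$. This proves \eqref{eq:EI} and completes the proof.
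\end{proof}

\end{document}
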